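\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sig}{\Sigma}
\newcommand{\ch}{\chi_h}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sign}{\operatorname{sign}}

\title{Ruled surfaces, rim tori, and symplectic $4$-manifolds\\ with one basic class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fintushel, Park and Stern on symplectic
4-manifolds with one basic class between the half-Noether and Noether lines.
Each example is a single fiber sum of two blown-up ruled surfaces, and its basic
classes are found without a gluing formula. The method covers the larger region
$0<\ch-3\le c_1^2\le 4\ch-8$.

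\medskip
\noindent\textbf{AMS Classification}\quad 57R57; 57R17\\
\textbf{Keywords}\quad $4$-manifold, Seiberg-Witten invariant, fiber sum
\end{abstract}

\section{Introduction}

A minimal complex surface of general type satisfies Noether's inequality
$c_1^2\ge 2\ch-6$, and its only Seiberg-Witten basic classes are the canonical
class and its negative \cite{W}. Both statements make sense for a symplectic
4-manifold with $b^+>1$, if one puts $c_1^2=2e+3\sign$ and
$\ch=\frac14(e+\sign)$, with $e$ the Euler characteristic and $\sign$ the
signature. In this setting the second does not imply the first. Fintushel and
Stern \cite{FS1} found manifolds with one basic class on the half-Noether line
$c_1^2=\ch-3$, and these are symplectic by work of Symington \cite{Sy}.
Fintushel, Park and Stern then realized all lattice points between the two
lines. The purpose of this article is to give a simpler proof of their result.

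\begin{thm}[\cite{FPS}]\label{T}
Let $x$ and $c$ be integers such that $0<x-3\le c\le 2x-6$. Then some closed
simply connected symplectic 4-manifold $X$ has $\ch(X)=x$, $c_1^2(X)=c$, and
exactly one basic class up to sign.
\end{thm}

In \cite[Theorem 4.1]{FPS} the upper bound is raised to $\frac52x-2$. We recover
this as well, since Theorem~\ref{TT} below raises it to $4x-8$.

There are two proofs in \cite{FPS}. Both locate chains of spheres in elliptic
surfaces or their blowups and rationally blow them down. They rely on the
Seiberg-Witten invariants of elliptic surfaces, on the gluing formula for
rational blowdowns, and on Symington's theorem. Sakall\i\ \cite{Sa} later
obtained further examples with one basic class in this region, using star
surgery and again a gluing formula. None of these tools is needed here.

We start from the description in \cite[\S2]{FPS} of manifolds on the
half-Noether line as fiber sums of two rational surfaces, along curves which meet
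the rulings three times and twice. We add two observations. First, if the second
summand is ruled over a surface of genus $q$, then $\ch$ drops by $q$ while
$c_1^2$ stays the same. This alone fills the region. Second, the sum contains
$b^+-1$ independent rim tori and a surface of square $c_1^2$ and genus $c_1^2+1$.
These leave room for only one pair of basic classes.

We end the introduction by stating the gauge theory that we use. Let $X$ be a
closed simply connected oriented 4-manifold with $b^+>1$, and identify $H^2(X)$
with $H_2(X)$. A basic class is a characteristic class $k$ whose Seiberg-Witten
invariant is nonzero. Its moduli space has nonnegative expected dimension, which
means that
\begin{equation}\label{dim}
k^2\ge c_1^2(X).
\end{equation}
The adjunction inequality \cite{KM,MST} says that if $A\subset X$ is a smoothly
embedded closed connected oriented surface of genus $g(A)\ge1$ with $A^2\ge0$,
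then every basic class $k$ satisfies
\begin{equation}\label{adj}
|k\cdot A|+A^2\le 2g(A)-2.
\end{equation}
The only other ingredient is the following.

\begin{thm}[Taubes \cite{T1,T2}]\label{Taubes}
If such an $X$ has a symplectic form $\omega$, then its canonical class $K$ is
basic. Every basic class $k$ satisfies $|k\cdot[\omega]|\le K\cdot[\omega]$, with
equality exactly when $k=\pm K$.
\end{thm}

\section{Ruled surfaces and 4-manifolds}\label{ruled}

In this section we build two surfaces of the same genus out of sections and
fibers of ruled surfaces, and form the fiber sum along them.

Let $B$ be a closed Riemann surface and let $\ve\in\{0,1\}$. Take a holomorphic
line bundle $L$ over $B$ with a holomorphic section $s$ whose divisor consists of
$\ve$ points, and give the ruled surface $\mathbb{P}(L\oplus\mathcal{O})$ a
K\"ahler form. The graphs of the constant multiples of $s$ are sections of square
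$\ve$. If $\ve=0$ they are disjoint. If $\ve=1$ they meet transversely at one
common point. In that case we put any finite number of them in general position
by small translations in a chart at this point, cut off away from it. They remain
symplectic, and they remain holomorphic near their intersections.

Now take $a$ of these sections and $b$ general fibers. Their union has
$\binom a2\ve+ab$ positive double points. If the union is connected, smoothing
the double points gives a connected symplectic surface, which we say has
\emph{type $(a,b)$}. It has
\[
\text{genus}\quad a\,g(B)+\tbinom a2\ve+(a-1)(b-1)
\qquad\text{and square}\quad a^2\ve+2ab .
\]

Fix nonnegative integers $p$, $q$, $g$ such that
\begin{equation}\label{range}
g\ge 3p,\qquad g\ge 2q,\qquad c:=g+p-2>0 .
\end{equation}
(A reader interested only in Theorem~\ref{T} may take $p=0$ throughout.)

For the first summand, take a base $B_1$ of genus $p$ and $\ve\equiv c\pmod 2$.
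Since $g-3p\equiv\ve\pmod2$, the equation $3\ve+2b=g-3p+2$ defines an integer
$b\ge1-\ve$. Three sections and $b$ fibers then have connected union. The
resulting surface $\Sig_1$ of type $(3,b)$ has genus $g$ and square
$3(g-3p+2)>0$.

For the second summand, take the product ruled surface over a base $B_2$ of genus
$q$, and let $\Sig_2$ have type $(2,g-2q+1)$. It has genus $g$ and square
$4(g-2q+1)>0$. (Such surfaces are familiar as fibers of the Gurtas Lefschetz
fibrations; see \cite{AS}.)

Blow up each ruled surface at general points of $\Sig_i$ until the proper
transform, still called $\Sig_i$, has square $0$. Call the result $Y_i$. A sphere
bundle over $B$ has $\ch=1-g(B)$ and $c_1^2=8\ch$, so
\[
\ch(Y_1)=1-p,\quad c_1^2(Y_1)=2+p-3g,\qquad
\ch(Y_2)=1-q,\quad c_1^2(Y_2)=4-4g .
\]

Let $W_i$ be the complement in $Y_i$ of an open tubular neighborhood
$\Sig_i\times D^2$. Choose an orientation-preserving diffeomorphism
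$\vp\colon\Sig_1\to\Sig_2$, and glue the boundaries by
$(y,z)\mapsto(\vp(y),\bar z)$ to form
\[
X=W_1\cup_M W_2,\qquad M=\Sig_1\times S^1 .
\]
An isotopy of $\vp$ changes $X$ only by a diffeomorphism which is the identity on
$W_1$. After rescaling one of the symplectic forms, we may therefore assume that
$\vp$ preserves area. Gompf's construction \cite{G} then gives a symplectic form
$\omega$ on $X$ whose restriction to $M$ is pulled back from $\Sig_1$. The
signature is additive and $e(X)=e(Y_1)+e(Y_2)+4g-4$, so the sum adds $g-1$ to
$\ch$ and $8g-8$ to $c_1^2$. Thus
\begin{equation}\label{numbers}
\ch(X)=g+1-p-q,\qquad c_1^2(X)=g+p-2=c .
\end{equation}

Next consider fundamental groups. The meridian of $\Sig_i$ bounds a punctured
exceptional sphere in $W_i$, so $\pi_1(W_i)\cong\pi_1(Y_i)\cong\pi_1(B_i)$. Under
this identification, $\pi_1(M)\to\pi_1(W_i)$ is induced by the projections
$M\to\Sig_i\to B_i$. Choose a disk $\Delta_i\subset B_i$ over which all the
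smoothings take place. Then $\Sig_i$ contains a section $P_i$ over the complement
of the interior of $\Delta_i$, and $\pi_1(P_i)\to\pi_1(B_i)$ is onto. In
particular $\pi_1(M)\to\pi_1(W_2)$ is onto, and van Kampen's theorem shows that
\begin{equation}\label{pi}
\pi_1(B_1)\cong\pi_1(W_1)\longrightarrow\pi_1(X)\quad\text{is onto.}
\end{equation}

\section{Basic classes via rim tori}\label{basic}

Assume in this section that $X$ is simply connected. By \eqref{numbers},
\[
b^+(X)=2\ch(X)-1=2(g-p-q)+1,
\]
which exceeds $1$ by \eqref{range}. Homology will have real coefficients.

A \emph{rim torus} is a torus $\gamma\times S^1\subset M$, where $\gamma$ is a
simple closed curve in $\Sig_1$. Let $R\subset H_2(X)$ be the span of the rim
tori. They are Lagrangian, so $[\omega]$ vanishes on $R$. The intersection form
also vanishes on $R$, because $M$ can be pushed off itself.

\begin{lem}\label{rim}
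$\dim R\ge b^+(X)-1$.
\end{lem}

\begin{proof}
The rim tori span a subspace of dimension $2g$ in $H_2(M)$. The kernel of
$H_2(M)\to H_2(X)$ is the image of
\[
H_3(X,M)\cong H_3(W_1,M)\oplus H_3(W_2,M)\cong H^1(W_1)\oplus H^1(W_2),
\]
which has dimension $2p+2q$. Hence $\dim R\ge 2g-2p-2q$.
\end{proof}

The next surface is suggested by the standard description of the canonical class
of a fiber sum in terms of the classes $K_{Y_i}+\Sig_i$ (cf.\ \cite{H}). We shall
need only its genus and its square.

\begin{lem}\label{surface}
There is a smoothly embedded closed connected oriented surface $C\subset X$ of
genus $c+1$ and square $c$ which is orthogonal to $R$.
\end{lem}

\begin{proof}
Write $c=\ve+2d$. In the first ruled surface use a fourth section and $d$ new
fibers to form a surface $C_1$ of type $(1,d)$. It has genus $p$ and square $c$.
It meets $\Sig_1$ transversely and positively, and the number of intersection
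points is
\[
3\ve+b+3d=\tfrac12(3\ve+2b)+\tfrac32c=\tfrac12(g-3p+2)+\tfrac32(g+p-2)=2g-2 .
\]
In the second ruled surface let $C_2$ be the union of $g-1$ general fibers. It
has square $0$, and it too meets $\Sig_2$ in $2g-2$ positive transverse points.
We may suppose that $C_i$ misses the blowups and meets the neighborhood of
$\Sig_i$ in normal disks.

Isotope $\vp$ so that it carries $C_1\cap\Sig_1$ to $C_2\cap\Sig_2$. Then
$C=(C_1\cap W_1)\cup(C_2\cap W_2)$ is a closed surface. It is oriented, since all
the intersections are positive and the gluing reverses the meridians. It is
obtained from $C_1$ by removing $2g-2$ disks and attaching $g-1$ annuli, so it is
connected and has genus $p+g-1=c+1$.

Choose a generic normal vector field along $C_i$ which, on each disk
$\{y\}\times D^2$, is a constant nonzero vector in $T_y\Sig_i$, and let these
vectors correspond under $\vp$. The two fields glue, and counting zeros gives
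$C^2=C_1^2+C_2^2=c$. Finally, a curve $\gamma$ can be moved off the finite set
$C_1\cap\Sig_1$, and then $\gamma\times S^1$ misses $C$.
\end{proof}

We can now determine the basic classes. The argument imitates the use of the
Hodge index theorem for surfaces of general type \cite{W,Mo}, with $R^\perp$ in
the role of $H^{1,1}$. Mu\~noz \cite{Mu} observed that basic classes of a fiber
sum are orthogonal to the rim tori, and that Theorem~\ref{Taubes} rules out those
which differ from $K$ by rim tori. We use both observations.

\begin{prop}\label{one}
If $X$ is simply connected, then its basic classes are exactly $\pm K$.
\end{prop}

\begin{proof}
Let $k$ be a basic class. The adjunction inequality \eqref{adj}, applied to the
rim tori and to $C$, shows that $k$ is orthogonal to $R$ and that
$|k\cdot C|\le c$. So we can write
\[
k=tC+v,\qquad |t|\le1,
\]
with $v$ orthogonal to both $C$ and $R$. By \eqref{dim},
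\begin{equation}\label{v}
v^2=k^2-t^2c\ \ge\ (1-t^2)\,c\ \ge\ 0 .
\end{equation}
The intersection form is therefore positive semidefinite on $\R C+R+\R v$. Such a
subspace meets a maximal negative definite subspace trivially, so its dimension
is at most $b^+(X)$. But $\R C\oplus R$ already has dimension at least $b^+(X)$,
by Lemma~\ref{rim}. Hence $v\in\R C\oplus R$, and since $v\cdot C=0$ we get
$v\in R$. Thus $v^2=0$, and \eqref{v} gives $t=\pm1$.

Since $[\omega]$ vanishes on $R$, it follows that
$|k\cdot[\omega]|=|C\cdot[\omega]|$ for every basic class $k$. One of these
classes is $K$. So equality holds in Theorem~\ref{Taubes} for all of them, and
$k=\pm K$.
\end{proof}

\section{Construction 1}

It remains to choose the parameters. Suppose that $0<x-3\le c\le 2x-4$, and put
\[
p=0,\qquad q=c-x+3,\qquad g=c+2 .
\]
Then $q\ge0$ and $g-2q=2x-4-c\ge0$, so \eqref{range} holds. Form $X$ with any
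gluing map $\vp$. By \eqref{numbers} it has $\ch(X)=x$ and $c_1^2(X)=c$. Since
$B_1$ is a sphere, $X$ is simply connected by \eqref{pi}, and by
Proposition~\ref{one} it has one basic class up to sign. This proves
Theorem~\ref{T}.\qed

\section{Construction 2}

To go further above the Noether line we let $p$ be positive, and we kill the
fundamental group by the choice of gluing map. This is a standard device for
fiber sums (cf.\ \cite{G,FS2}).

Suppose that $x\ge4$ and $2x-4<c\le4x-8$. Choose $q\in\{x-2,x-1\}$ with the
parity of $c-x+3$, and put
\[
p=\tfrac12(c-x+3-q),\qquad g=x-1+p+q .
\]
Then $p>0$ and $g+p-2=c$, while
\[
g-3p=2x-4+2q-c\ \ge\ 4x-8-c\ \ge\ 0,\qquad g-2q=p+(x-1-q)\ \ge\ p .
\]
So \eqref{range} holds, and again $\ch(X)=x$ and $c_1^2(X)=c$.

The subsurface $P_1\subset\Sig_1$ of \S\ref{ruled} has genus $p$ and one boundary
circle. The part of $\Sig_2$ lying over the disk $\Delta_2$ consists of two disks
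joined by $g-2q+1$ tubes. It is connected of genus $g-2q\ge p$, so it contains a
subsurface $Q$ of genus $p$ with one boundary circle. By the classification of
surfaces, we can choose the orientation-preserving diffeomorphism $\vp$ so that
$\vp(P_1)=Q$.

Loops in $P_1\times\{1\}\subset M$ generate $\pi_1(W_1)\cong\pi_1(B_1)$. They are
trivial in $\pi_1(W_2)\cong\pi_1(B_2)$, because they project into $\Delta_2$. By
\eqref{pi}, $X$ is simply connected, and Proposition~\ref{one} applies. Together
with Construction~1, this proves:

\begin{thm}\label{TT}
Let $x$ and $c$ be integers such that $0<x-3\le c\le 4x-8$. Then some closed
simply connected symplectic 4-manifold $X$ has $\ch(X)=x$, $c_1^2(X)=c$, and
exactly one basic class up to sign.\qed
\end{thm}

Since $\frac52x-2\le 4x-8$ for $x\ge4$, this contains \cite[Theorem 4.1]{FPS}. We
have not determined whether, for $q>0$, any of our manifolds are diffeomorphic to
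those obtained there by rational blowdown.

\end{document}
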